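\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\title{Permanental Point Processes on Real Tori at All Negative Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand\MA{\operatorname{MA}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Var{\operatorname{Var}}
\newcommand\perm{\operatorname{perm}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\maketitle

\begin{abstract}
Hultgren's permanental point processes on $\R^n/\Z^n$ converge in law when an associated Monge-Amp\`ere equation has only one solution. For the theta function background measure this was known at inverse temperatures $\beta\geq-1$. We prove convergence for every real $\beta$. We also show that the equation has a unique solution exactly when $0\neq\beta>\beta_c\approx-39.478517$, where $\beta_c$ does not depend on $n$. For arbitrary background measures we find, up to a constant factor, the range in which no hypothesis is needed.
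\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Building on work of Berman \cite{Berman}, Hultgren \cite{H} attached a sequence of permanental point processes to a real Monge-Amp\`ere equation on $X=\R^n/\Z^n$. His main theorem says that the processes have a deterministic limit if the equation has a unique solution. At negative temperature he verified this hypothesis for a theta function background measure and $-1\leq\beta<0$. He left the range $\beta<-1$ open, noting the analogy with the problem of Lin and Wang \cite{LW}. The underlying large deviation principle has since been reproved by Rubinstein \cite{Rub}, and the existence theory has been extended to Hessian manifolds in \cite{HO}. We know of no later progress on the range of $\beta$.

Here we answer the uniqueness question in every dimension, and we show that the processes still converge after uniqueness has failed.

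\subsection{Setup}
Let $\mu_0$ be a probability measure on $X$ with smooth positive density and let $\beta\in\R$. The equation is
\begin{equation}\label{MA}
\MA(\phi):=\det(\phi_{ij}+\delta_{ij})\,dx=e^{\beta\phi}\mu_0,\qquad (\phi_{ij}+\delta_{ij})>0.
\end{equation}
The distinguished background measure is the probability measure
$$\gamma\propto\sum_{m\in\Z^n}e^{-|x-m|^2/2}\,dx.$$
With this choice and $\beta=-1$, equation \eqref{MA} is the push forward of a twisted K\"ahler-Einstein equation on an Abelian variety \cite{H}.

\subsection{The Point Processes}
For a positive integer $k$ put $N=k^n$, list the points of $\frac1k\Z^n/\Z^n$ as $p_1,\dots,p_N$, and let $\Psi_i(x)=\sum_{m\in\Z^n+p_i}e^{-k|x-m|^2/2}$. Sample $(x_1,\dots,x_N)$ from the probability measure proportional to
$$\big(\perm(\Psi_i(x_j))\big)^{\beta/k}\mu_0^{\otimes N}.$$
We write $\Gamma^{(N)}_\beta$ for the law of the empirical measure $\frac1N\sum\delta_{x_j}$.

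\subsection{Main Results}
Call a probability measure $e^{-V}dx$ on $\R/\Z$ \emph{admissible} if $V$ is smooth and even, and $V'(x)/(\frac12-x)^3$ is positive and nondecreasing on $(0,\frac12)$. Heat kernels and von Mises distributions centered at $0$ are admissible, and $\gamma$ is a product of heat kernels.

\begin{theorem}\label{ThmAll}
Let $\mu_0=\gamma$, or more generally let $\mu_0$ be a product of admissible measures. Then for every $n$ and every $\beta\in\R$ there is a product measure $\mu_\beta$ such that
$$\Gamma^{(N)}_\beta\to\delta_{\mu_\beta}$$
in the weak* topology. For $\beta<0$, each factor of $\mu_\beta$ is the Monge-Amp\`ere measure of the only solution of the corresponding one-dimensional equation that is even and increasing on $[0,\frac12]$.
\end{theorem}

The second theorem locates the point where the hypothesis of \cite{H} breaks down.

\begin{theorem}\label{ThmCrit}
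Let $\mu_0=\gamma$. There is a number $\beta_c$, independent of $n$, such that for $\beta\neq0$ equation \eqref{MA} has a unique solution if and only if $\beta>\beta_c$. For $\beta\leq\beta_c$ it has at least $2^n$ solutions. The number $-\beta_c$ is the least value of $-\beta>0$ at which the equation with $n=1$ has an even solution that is decreasing on $[0,\frac12]$, and
$$|\beta_c+39.478517|<10^{-6}.$$
In particular $\beta_c<-4\pi^2=-39.478417\ldots$
\end{theorem}

Some condition on $\mu_0$ is necessary in Theorem~\ref{ThmAll}. The range that is good for all background measures has length of order $n^{-1/2}$.

\begin{theorem}\label{ThmGen}
If $-4/\sqrt n\leq\beta<0$, then for every $\mu_0$ equation \eqref{MA} has a unique solution $\phi$, and $\Gamma_\beta^{(N)}\to\delta_{\MA(\phi)}$. If $\beta\leq-34/\sqrt n$, there is a $\mu_0$ for which $\Gamma^{(N)}_\beta$ does not converge to a Dirac measure.
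\end{theorem}

We do not find the best constant in Theorem~\ref{ThmGen}. Nor do we decide whether $\Gamma_\beta^{(N)}$ always converges to a mixture when there are several equilibria.

\subsection{Outline}
\paragraph{Theorem \ref{ThmAll}}
By the large deviation principle of \cite{H}, it is enough to show that the free energy has a unique minimizer. In Section~\ref{SecAll} we reduce this to the circle by the tensorization argument of Marton and Talagrand \cite{Tal}. On the circle we rearrange, and then take as coordinate the point one third of the way along the optimal transport. In this coordinate the equation is sublinear, and a comparison of Krasnosel'skii and Brezis-Oswald type \cite{BO} applies.

\paragraph{Theorem \ref{ThmCrit}}
For $n=1$ and $\mu_0=dx$, the threshold $4\pi^2$ is due to Ricciardi and Tarantello \cite{RT}. One-dimensional symmetry for the related semilinear equation on two-dimensional tori is studied in \cite{LL}. In Section~\ref{SecFold} we prove a gradient estimate by a two-point maximum principle, in the spirit of \cite{An}, and we identify $\beta_c$ as a fold of the one-dimensional problem. In Section~\ref{SecUniq} we restrict an $n$-dimensional solution to the coordinate lines. Integrating the twice differentiated equation, as in \cite{Kol}, gives an inequality that holds on average over these lines. A test function built from the fold reverses this inequality on every line that does not carry the expected solution. No constant depends on $n$, and all numerical bounds can be checked by hand.

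\paragraph{Theorem \ref{ThmGen}}
Section~\ref{SecGen} rests on a spectral gap for Hessian metrics. The use of the Brascamp-Lieb inequality for such estimates is due to Delalande and M\'erigot \cite{DM}.

\section{Preliminaries: The Free Energy and Profiles on the Circle}

\subsection{The Free Energy}
Let $W^2(\mu)$ be the optimal cost of transporting $\mu$ to $dx$ for the cost function $d^2/2$, and put
$$G(\mu)=\beta W^2(\mu)+\Ent_{\mu_0}(\mu).$$
This functional is lower semicontinuous and attains its minimum. We use the following results from \cite[Sections 2, 3 and 5]{H}.
\begin{itemize}
\item[(H1)] For every $\beta\in\R$, the sequence $\Gamma_\beta^{(N)}$ satisfies a large deviation principle with rate $N$ and rate function $G-\inf G$.
\item[(H2)] If $\mu$ is absolutely continuous, there is a continuous weak solution of $\MA(\phi)=\mu$ such that $W^2(\nu)\geq W^2(\mu)-\int\phi\,d(\nu-\mu)$ for all probability measures $\nu$.
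\item[(H3)] Weak solutions of \eqref{MA} are smooth. For $\beta>0$ there is exactly one solution $\phi$, and $\Gamma^{(N)}_\beta\to\delta_{\MA(\phi)}$.
\end{itemize}

\begin{lemma}\label{LemMin}
Let $\beta<0$. Every minimizer of $G$ equals $\MA(\phi)$ for a solution $\phi$ of \eqref{MA}. If $\mu_*$ is the only minimizer, then $\Gamma_\beta^{(N)}\to\delta_{\mu_*}$.
\end{lemma}
\begin{proof}
A minimizer $\mu$ has finite entropy, so (H2) applies. Since $\beta<0$, it shows that $\mu$ also minimizes $\Ent_{\mu_0}(\nu)-\beta\int\phi\,d\nu$. Hence $\mu$ is proportional to $e^{\beta\phi}\mu_0$, and $\phi$ plus a constant solves \eqref{MA}. The second claim follows from (H1) and compactness.
\end{proof}

\subsection{Profiles}
Until Section~\ref{SecGen}, $\mu_0$ is a product measure and $\beta<0$. We dilate the torus to period $2\pi$, replace $\phi$ by $4\pi^2\phi(\cdot/2\pi)$, and put $\lambda=-\beta/4\pi^2$. After a constant is added to $\phi$, equation \eqref{MA} becomes
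\begin{equation}\label{MA2}
\log\det(\phi_{ij}+\delta_{ij})=-\lambda\phi-\sum_iV_i(x_i),
\end{equation}
and $G=\Ent_{\mu_0}-\lambda W^2$. Admissibility now reads
\begin{equation}\label{Adm}
V'>0,\qquad 3V'(x)+(\pi-x)V''(x)\geq0\qquad\text{on }(0,\pi).
\end{equation}
For a heat kernel, Jacobi's triple product formula gives
$$V'(x)=\sin x\sum_{m\geq1}\frac{2\mathsf q^{2m-1}}{1+2\mathsf q^{2m-1}\cos x+\mathsf q^{4m-2}},\qquad 0<\mathsf q<1.$$
The sum and $\sin x/(\pi-x)$ both increase on $(0,\pi)$, so \eqref{Adm} holds. The measure $\gamma$ corresponds to $\mathsf q=e^{-2\pi^2}$.

A \emph{profile} is a smooth $2\pi$-periodic function $w(x)$ with mean zero and $b:=1+w_x>0$. Put
$$U=\lambda w+V'(x),\qquad E=E_\lambda[w]=(\log b)_x+U.$$
For $n=1$, the map $\phi\mapsto w=\phi_x$ identifies solutions of \eqref{MA2} with profiles satisfying $E=0$. We call these profiles solutions too.

We will mostly regard a profile as a function of
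$$z=x+w/3,\qquad dz/dx=(2+b)/3.$$
Primes on profiles denote $z$-derivatives. The mean in $z$ is written $\av{\cdot}$, and $\|f\|^2=\av{f^2}$. Since $\int w\,dw=0$, we still have $\av w=0$. The slope $q=w'$ lies in $(-\frac32,3)$, and $b=(1+2q/3)/(1-q/3)$. Differentiating $\log b$ gives
\begin{equation}\label{Ez}
E_\lambda[w]=\big(\ell(w')\big)'+\lambda w+V'(z-w/3),
\end{equation}
where
$$\ell(q)=\int_0^q\frac{dp}{\Delta(p)},\qquad \Delta(q)=\Big(1+\frac{2q}3\Big)\Big(1-\frac q3\Big)^2=1-\frac{q^2}3+\frac{2q^3}{27}.$$
The point of the coordinate $z$ is that $\Delta$ has no linear term. It increases on $(-\frac32,0]$ and decreases on $[0,3)$. Hence $\ell'\geq1$, and $\ell''(q)$ has the sign of $q$.

By reflection, the odd solutions are the solutions of
\begin{equation}\label{Dir}
w''=-\Delta(w')\big(\lambda w+V'(z-w/3)\big),\qquad w(0)=w(\pi)=0,
\end{equation}
with slope in $(-\frac32,3)$. We call an odd solution \emph{positive} if $w\geq0$ on $[0,\pi]$, and \emph{negative} if $w\leq0$ there.

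\section{Convergence at All Temperatures}\label{SecAll}

\begin{lemma}\label{LemPos}
If $V$ is admissible and $\lambda>0$, there is at most one positive solution.
\end{lemma}
\begin{proof}
Let $w_1,w_2$ be positive solutions. By \eqref{Dir}, $w_i''<0$ on $(0,\pi)$. So $w_i>0$ there, with nonzero slopes at the endpoints, and $w_1/w_2$ extends continuously to $[0,\pi]$. Suppose its maximum $t$ exceeds $1$, and put $v=w_1/t$.

Fix $z\in(0,\pi)$ and $0<\omega\leq w_1(z)$, and let $x=z-\omega/3$. The maps $z\mapsto z-w_1/3$ and $z\mapsto z+2w_1/3$ are increasing and fix $0$ and $\pi$. Hence $x>0$ and $\omega<\pi-x$. By \eqref{Adm}, $3V'(x)+\omega V''(x)>0$. This says that $V'(z-\omega/3)/\omega$ is strictly decreasing in $\omega$. Since also $\Delta(tv')\leq\Delta(v')$, on $(0,\pi)$ we have
$$-v''=\Delta(tv')\Big(\lambda v+\tfrac1tV'(z-tv/3)\Big)<\Delta(v')\big(\lambda v+V'(z-v/3)\big).$$
Therefore $h=w_2-v\geq0$ satisfies $h''<C(|h'|+h)$ on $(0,\pi)$ for some $C$. By the choice of $t$, $h$ and $h'$ vanish at a common point of $[0,\pi]$. The strong maximum principle and Hopf's lemma give $h\equiv0$, which contradicts the strict inequality. So $w_1\leq w_2$, and by symmetry $w_1=w_2$.
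\end{proof}

\begin{lemma}\label{LemCircle}
Let $n=1$, $V$ admissible and $\lambda>0$. Then $G$ has a unique minimizer, and its profile is a positive solution.
\end{lemma}
\begin{proof}
Let $\rho$ be a continuous positive density with respect to $dx/2\pi$, and let $w$ be the primitive of $\rho-1$ with mean zero. The optimal map is $x+w$. Hence (compare \cite{Gr})
$$2W^2=\int w^2\rho\,\frac{dx}{2\pi}=\int w^2\frac{dx}{2\pi}=\iint K(x-y)\rho(x)\rho(y)\frac{dx\,dy}{4\pi^2},$$
where $K(x)=\sum_{m\neq0}e^{imx}/m^2=\frac12(\pi-|x|)^2-\frac{\pi^2}6$ decreases in $|x|\leq\pi$.

Replace $\rho$ by its symmetric decreasing rearrangement $\rho^*$. The double integral does not decrease, by the rearrangement inequality on the circle \cite{BT}. The integral $\int\rho\log\rho$ is unchanged. Since $V$ is strictly increasing in $|x|$, the integral $\int V\rho$ strictly decreases unless $\rho=\rho^*$.

By Lemma~\ref{LemMin}, the density of a minimizer is smooth and positive, so it equals its rearrangement. Its profile is then an odd solution which, as a function of $x$, is concave on $[0,\pi]$. It is therefore positive, and Lemma~\ref{LemPos} applies.
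\end{proof}

From now on $w_*$ denotes the positive solution.

\begin{proof}[Proof of Theorem \ref{ThmAll}]
For $\beta=0$ the points are independent. For $\beta>0$ the sum of the one-dimensional solutions solves \eqref{MA}, and (H3) applies.

Let $\beta<0$. Let $G_i$ be the free energy of the $i$th factor and $\nu_i$ its minimizer. Let $\mu$ minimize $G$. It has a smooth positive density, and we write $\mu^i_x$ for the conditional law of $x_i$ given $x_1,\dots,x_{i-1}$. Transporting the coordinates one at a time gives $W^2(\mu)\leq\sum_i\int W^2(\mu_x^i)\,d\mu$. The relative entropy of $\mu$ is the sum of the averaged conditional entropies. Also $W^2(\otimes\nu_i)\geq\sum W^2(\nu_i)$, because a transport plan projects to a plan in each coordinate. Therefore
$$G(\mu)\geq\sum_i\int G_i(\mu^i_x)\,d\mu\geq\sum_iG_i(\nu_i)\geq G(\otimes\nu_i)\geq G(\mu).$$
Equality holds throughout, so $\mu^i_x=\nu_i$ by Lemma~\ref{LemCircle}. Thus $\otimes\nu_i$ is the only minimizer, and Lemma~\ref{LemMin} concludes the proof.
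\end{proof}

\section{The Critical Temperature}\label{SecFold}
In this section and the next, $\mu_0=\gamma$. We put
$$s=(12e^{-2\pi^2})^{1/3}=0.0031782\ldots,\qquad \lambda=1+\frac{Ds^2}{12},\qquad\lambda_1=1+0.251s^2.$$
Thus $s^2<1.011\cdot10^{-5}$, and $\lambda=\lambda_1$ means $D=3.012$. The series for $V'$ gives
\begin{equation}\label{Vb}
\Big|V'(x)-\frac{s^3}6\sin x\Big|\leq10^{-16}|\sin x|,\qquad |V'|,|V''|,|V'''|\leq0.17s^3<5.5\cdot10^{-9}.
\end{equation}
Write $\ell'(q)=1+q^2/3-2q^3/27+e(q)$, so that $e=(1-\Delta)^2/\Delta$. For $|q|\leq0.015$ we have
\begin{equation}\label{Lb}
\begin{gathered}
0\leq1-\Delta\leq\ell'-1\leq0.335q^2,\qquad|\Delta'|\leq0.67|q|,\qquad |\ell''|\leq0.68|q|,\\
|\ell'''|\leq0.68,\qquad|e|\leq0.112q^4,\qquad|e'|\leq0.45|q|^3.
\end{gathered}
\end{equation}

\subsection{A Gradient Estimate}
\begin{lemma}\label{LemGrad}
If $0<\lambda\leq\lambda_1$, every solution of \eqref{MA2}, in any dimension, satisfies $|\phi_i|\leq0.01$ for all $i$.
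\end{lemma}
\begin{proof}
Let $\Omega_0(t)=0.005\sin t-\nu\sin^3t$ on $[0,\pi]$, with $\nu=4\cdot10^{-9}$. Then $\omega_0=-\Omega_0''$ satisfies
$$\omega_0-\Omega_0=6\nu\sin t-8\nu\sin^3t,\qquad \omega_0^3/3\geq8\nu\sin^3t.$$
Also $(\lambda-1)\Omega_0\leq1.27\cdot10^{-8}\sin t$. Hence $\omega_0+\omega_0^3/3\geq\lambda\Omega_0+1.1\cdot10^{-8}\sin t$.

For small $\varepsilon>0$ put $\Omega(t)=\Omega_0(\varepsilon+(1-2\varepsilon/\pi)t)$ and $\omega=-\Omega''$. Both are positive on $[0,\pi]$, and
\begin{equation}\label{Barrier}
\omega+\omega^3/3\geq\lambda\Omega+10^{-8}\sin t.
\end{equation}
Let $m$ be the maximum of $(\phi(x+te_1)-\phi(x-te_1))/4\Omega(t)$ over all $x$ and all $t\in[0,\pi]$, and suppose $m>1$. It is attained at a point with $0<t<\pi$. Let $H_\pm$ be the quadratic form $(\phi_{ij}+\delta_{ij})$ at $x\pm te_1$, and put $\alpha=m\omega(t)$. The second derivative test in the direction $(v,\theta)\in\R^n\times\R$ gives
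$$H_+(v+\theta e_1)-H_-(v-\theta e_1)\leq4\theta(v_1-\alpha\theta).$$
Taking $v=e_1$ and $\theta=1$ shows $\alpha<1$. Taking $v_1=\alpha\theta$, we get an inequality between two positive definite forms in $(\theta,v_2,\dots,v_n)$. Their determinants satisfy $(1+\alpha)^2\det H_+\leq(1-\alpha)^2\det H_-$. By \eqref{MA2} and \eqref{Vb},
$$4\operatorname{artanh}\alpha\leq4\lambda m\Omega+V(x_1+t)-V(x_1-t)\leq4\lambda m\Omega+2\cdot10^{-8}\sin t.$$
Since $\operatorname{artanh}\alpha\geq m(\omega+\omega^3/3)$, this contradicts \eqref{Barrier}.

So $m\leq1$. Let $\varepsilon\to0$, and then let $t\to0$ and $t\to\pi$, to get $|\phi_1|\leq0.01$. The other coordinates are treated in the same way.
\end{proof}

In particular, for $\lambda\leq\lambda_1$ a one-dimensional solution has $|w''|\leq|U|\leq0.0101$. Landau's inequality $\|w'\|_\infty^2\leq2\|w\|_\infty\|w''\|_\infty$ then gives
\begin{equation}\label{Slope}
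|w|\leq0.01,\qquad|w'|\leq0.0143<4.5s.
\end{equation}

\subsection{Odd Solutions}
Let $f=\varrho(z)\sin z$ be smooth, odd and $2\pi$-periodic, with first harmonic $A\sin z$. Integrate $(\varrho'\sin^2z)'=(f''+f)\sin z$ from the nearest multiple of $\pi$. This gives $|\varrho'|\leq\|f''+f\|_\infty$. Since $A$ is an average of $\varrho$ over $[0,\pi]$ with a symmetric weight, $|\varrho-A|\leq\frac\pi2\|f''+f\|_\infty$. Hence
\begin{equation}\label{Odd}
|\varrho-A|,\ |\varrho'|,\ |f'-A\cos z|\leq1.9\|f''+f\|_\infty.
\end{equation}

\begin{lemma}\label{LemAmp}
Let $|D|\leq3.012$, and let $w=s\varrho\sin z$ be an odd solution with first harmonic $sA\sin z$. Then
$$|\varrho-A|,\ |\varrho'|,\ |w'/s-A\cos z|\leq7\cdot10^{-5},\qquad|A^3-DA-2|\leq0.008.$$
\end{lemma}
\begin{proof}
Let $\theta$ be the supremum of the first three quantities. Suppose $|w|,|w'|,s|A|\leq Ms$ with $M\leq4.5$. We have
$$w''+w=(1-\Delta(w'))U-(\lambda-1)w-V'(z-w/3).$$
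So \eqref{Vb}, \eqref{Lb} and \eqref{Odd} give
\begin{equation}\label{Th}
\theta\leq1.9\,(0.335M^3+0.251M+0.18)\,s^2.
\end{equation}
Testing $E=0$ against $\sin z$ gives
$$0=DA-\frac{24}{s^3}\av{(\ell(w')-w')\cos z}+\frac{24}{s^3}\av{V'(z-w/3)\sin z}.$$
Replace $w'$ by $sA\cos z$ and expand $\ell$. The cubic term contributes $-A^3$ and the quartic term has mean zero. Next replace $V'(z-w/3)$ by $\frac{s^3}6\sin z$, which contributes $2$. Collecting the errors in this order,
\begin{equation}\label{Am}
|A^3-DA-2|\leq5.2M^2\theta+0.6M^5s^2+0.003M.
\end{equation}

By \eqref{Slope} we may start with $M=4.5$, and \eqref{Th} gives $\theta\leq7\cdot10^{-4}$. Since $|w(\pi/2)|\leq0.01$, we may then take $M=3.15$. The right side of \eqref{Am} is now below $0.05$, which forces $|A|\leq2.01$. So we may take $M=2.02$, and \eqref{Th} and \eqref{Am} give the lemma.
\end{proof}

In this range $|A|>\frac12$, so an odd solution is positive or negative according to the sign of $A$. For $w_*$ we write $A=a$, and the lemma gives
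\begin{equation}\label{aEst}
0<a\leq2.004,\qquad a^2-D\geq1.992/a.
\end{equation}
For a negative solution we write $A=-t$. Then $D\geq t^2+1.992/t$, and hence
\begin{equation}\label{tEst}
D\geq2.99,\qquad t\leq1.09.
\end{equation}

Smaller values of $\lambda$ are easier. Let $w$ be any profile and $v=w-w_*$. By $\ell'\geq1$, \eqref{Vb} and Wirtinger's inequality,
\begin{equation}\label{Easy}
-\av{vE[w]}=-\av{v(E[w]-E[w_*])}\geq(1-\lambda-0.06s^3)\|v\|^2.
\end{equation}
The coefficient is positive when $D\leq-1$, so there is no negative solution in that range.

\subsection{The Fold}
\begin{proposition}\label{PropFold}
There is a number $\lambda_c=1+D_cs^2/12$, with $2.99\leq D_c\leq3.012$, such that a negative solution exists if and only if $\lambda\geq\lambda_c$.

Let $w_c$ be a negative solution at $\lambda_c$, with first harmonic $-st\sin z$. Then $|t-1|\leq0.004$, and the linearized equation
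\begin{equation}\label{Lin}
(\ell'(w_c')\zeta')'+\big(\lambda_c-\tfrac13V''(z-w_c/3)\big)\zeta=0
\end{equation}
has an odd periodic solution $\zeta=\chi\sin z$ with
$$|\chi-1|,\ |\chi'|,\ |\zeta'-\cos z|\leq3\cdot10^{-5}.$$
\end{proposition}
\begin{proof}
We first claim that a negative solution exists whenever there is an odd profile $\bar w$ with $\bar w\leq0$ and $E_\lambda[\bar w]\leq0$ on $[0,\pi]$. Extend $\Delta$ by zero outside $[-\frac32,3]$. Then $\bar w$ is an upper solution of \eqref{Dir}, and $-3z/2\leq\bar w$ is a lower solution. The right side of \eqref{Dir} is continuous and bounded between them, so there is a solution between them (see \cite{DH}). Its slope vanishes somewhere. Affine functions of slope $-\frac32$ or $3$ solve the differential equation, so by uniqueness for the initial value problem the slope stays in $(-\frac32,3)$. This proves the claim.

A negative solution for one value of $\lambda$ can serve as $\bar w$ for all larger values. At $\lambda_1$ take $\bar w=-s\sin z+\frac{s^3}{96}\sin3z$. Using $4\cos^2z\sin z=\sin z+\sin3z$, \eqref{Vb} and \eqref{Lb}, we find on $[0,\pi]$ that
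$$E_{\lambda_1}[\bar w]\leq\big(\tfrac1{12}+\tfrac16-0.251+0.2s\big)s^3\sin z\leq0.$$
So the parameters admitting a negative solution form a half line containing $\lambda_1$. By \eqref{Easy} and \eqref{tEst}, its endpoint has $D_c\geq2.99$. The endpoint belongs to the half line, by \eqref{Slope} and compactness.

Suppose \eqref{Lin} had no nonzero odd periodic solution. The implicit function theorem would then continue $w_c$ to smaller $\lambda$. The resulting solutions would have $A<0$ and hence be negative, which is impossible. So $\zeta$ exists. With $U$ computed from $w_c$, it satisfies
$$\zeta''=-\Delta'(w_c')U\zeta'-\Delta(w_c')(\lambda_c-V''/3)\zeta.$$
Since $|w_c|,|w_c'|\leq1.1s$, this gives $\|\zeta''+\zeta\|_\infty\leq1.5s^2\max(\|\zeta\|_\infty,\|\zeta'\|_\infty)$. By \eqref{Odd}, the first harmonic of $\zeta$ is nonzero. Normalizing it to be $\sin z$, we get the stated bounds.

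Finally, testing \eqref{Lin} against $\sin z$ gives
$$D_c=\frac{24}{s^2}\av{(\ell'(w_c')-1)\zeta'\cos z+\tfrac13V''\zeta\sin z}.$$
By Lemma~\ref{LemAmp}, \eqref{Vb} and \eqref{Lb}, the right side is within $0.01$ of $8t^2\av{\cos^4z}=3t^2$. Hence $|t-1|\leq0.004$.
\end{proof}

\section{Uniqueness Above the Critical Temperature}\label{SecUniq}

\subsection{An Inequality for Profiles}
\begin{proposition}\label{PropLine}
Let $0<\lambda<\lambda_c$. There is a smooth periodic function $c(z)$ with $|c-1|,|c'|\leq10^{-4}$ and the following property. For every profile $w\neq w_*$ with $|w|\leq0.01$, the function $g=c\,(w-w_*)$ satisfies
$$\av{gE_\lambda[w]}<\tfrac1{20}\|E_\lambda[w]\|^2.$$
\end{proposition}

The proof uses an expansion around either $w_*$ or $w_c$. We write $(w_0,\lambda_0,D_0,A_0)$ for one of the following sets of data:
\begin{itemize}
\item $(w_*,\lambda,D,a)$ with $-1\leq D<D_c$, together with $\tau=0$;
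\item $(w_c,\lambda_c,D_c,-t)$, together with a number $0\leq\tau\leq3.01$.
\end{itemize}
In both cases put $\xi=-\tau s\zeta$.

\begin{lemma}\label{LemExp}
Let $w$ be a profile with $|w|\leq0.01$. Write $v=w-w_0=f+h$, where $f=sr\sin(z+\vartheta)$, $r\geq0$, is the first harmonic of $v$. Then
$$-\av{(v+\xi)E_{\lambda_0}[w]}\geq\frac{s^2}{12}(P-0.05)\|f\|^2+0.1\|h\|^2,$$
where
$$P=r^2+(3A_0-\tau)r\cos\vartheta+A_0(A_0-\tau)(1+2\cos^2\vartheta)-D_0.$$
\end{lemma}
\begin{proof}
We have $E_{\lambda_0}[w_0]=0$, and $\xi$ lies in the kernel of the self-adjoint linearization at $w_0$. Integrating by parts and bounding the terms that contain $V$ by \eqref{Vb}, we get
\begin{equation}\label{Exp1}
-\av{(v+\xi)E_{\lambda_0}[w]}\geq\av{F(v')}-(\lambda_0+0.06s^3)\|v\|^2.
\end{equation}
Here, with the dependence on $z$ suppressed,
\begin{align*}
F(p)&=(p+\xi')\big(\ell(w_0'+p)-\ell(w_0')\big)-\xi'\ell'(w_0')p\\
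&=p^2\int_0^1\big[\ell'(w_0'+up)+(1-u)\xi'\ell''(w_0'+up)\big]\,du.
\end{align*}

\emph{The higher harmonics.} With $q=w_0'+p$ and $\bar q=w_0'-\xi'$ we have $F''=2\ell'(q)+(q-\bar q)\ell''(q)$. The last term is nonnegative unless $q$ lies between $0$ and $\bar q$. As $|\bar q|\leq0.015$, it follows that $F''\geq1.99$ for all $q\in(-\frac32,3)$.

The first harmonic of $w$ has amplitude at most $0.04/\pi$, so $|w_0'+uf'|\leq4.01s$ for $0\leq u\leq1$. By \eqref{Lb},
$$|F'(f')-2f'|\leq(0.67\cdot4.01^2+0.68\cdot4.01\cdot3.02)s^2|f'|\leq20s^2|f'|.$$
Since $\av{f'h'}=0$, Taylor's formula gives
\begin{equation}\label{Exp2}
\begin{split}
\av{F(v')}&\geq\av{F(f')}-20s^2\|f\|\,\|h'\|+0.995\|h'\|^2\\
&\geq\av{F(f')}-0.0015s^2\|f\|^2+0.295\|h'\|^2.
\end{split}
\end{equation}
As $h$ has mean zero and no first harmonic, $\|h'\|^2\geq4\|h\|^2$.

\emph{The first harmonic.} In the integral formula for $F(f')$, replace $w_0'$ by $q_0=sA_0\cos z$ and $\xi'$ by $-s\tau\cos z$. By Lemma~\ref{LemAmp}, Proposition~\ref{PropFold} and \eqref{Lb}, this changes the integral by at most $0.0005s^2$. Dropping the remainder $e$ from $\ell'$ changes it by at most $0.0008s^2$ more. The term $-2q^3/27$ of $\ell'$ now contributes a homogeneous polynomial of degree five in $\cos z$ and $\sin z$, which has mean zero. With $p=f'=sr\cos(z+\vartheta)$, what remains is
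$$\av{p^2+\frac{p^2}9\big(3q_0^2+3q_0p+p^2-s\tau(3q_0+p)\cos z\big)}=\Big(1+\frac{s^2}{12}(P+D_0)\Big)\|f\|^2.$$
Insert this in \eqref{Exp2} and \eqref{Exp1}. The errors in the coefficient of $\|f\|^2$ add up to less than $0.003s^2<0.05s^2/12$, and the coefficient of $\|h\|^2$ exceeds $0.1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLine}]
If $D\leq-1$, take $c=1$ and use \eqref{Easy}. Suppose $D>-1$. If $a\leq1.8$, take $c=1$. If $a>1.8$, take
$$c=\frac{(a+t)s\zeta}{w_*-w_c}.$$
The factors $\sin z$ cancel, and Lemma~\ref{LemAmp} and Proposition~\ref{PropFold} give $|c-1|,|c'|\leq10^{-4}$.

Let $sA_1$ be the coefficient of $\sin z$ in $w$. In the notation of Lemma~\ref{LemExp}, $A_1=A_0+r\cos\vartheta$. We choose the data of that lemma so that $P\geq0.29$, distinguishing three cases.

\emph{Case 1: $a\leq1.8$.} Take $w_0=w_*$. By \eqref{aEst},
$$P=\big(r+\tfrac32a\cos\vartheta\big)^2-\tfrac14a^2\cos^2\vartheta+a^2-D\geq\frac{1.992}a-\frac{a^2}4\geq0.29.$$

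\emph{Case 2: $a>1.8$ and $A_1\geq-0.01$.} Take $w_0=w_*$ again. We have $r^2+2a^2\cos^2\vartheta\geq2\sqrt2\,a\,|r\cos\vartheta|$ and $r\cos\vartheta\geq-a-0.01$. Hence
$$P\geq\frac{1.992}a-(3-2\sqrt2)\,a(a+0.01)\geq0.29.$$

\emph{Case 3: $a>1.8$ and $A_1<-0.01$.} Take $w_0=w_c$ and $\tau=a+t$. Then
$$P=r^2-(4t+a)r\cos\vartheta+2t(2t+a)\cos^2\vartheta+t(2t+a)-D_c.$$
Here $r\cos\vartheta\leq t$, so the same argument gives
$$P\geq t(2t+a)-D_c-t\big(\sqrt{2t+a}-\sqrt{2t}\big)^2\geq0.76-0.35>0.29.$$
In this case we also need a sign. The function $w_c-\xi$ is within $2\cdot10^{-4}s$ of $sa\sin z$. Hence
$$\av{(w_c-\xi)w}\leq\tfrac12s^2aA_1+2\cdot10^{-6}s<0,$$
and so $\av{(v+\xi)w}=\|w\|^2-\av{(w_c-\xi)w}>0$. Since $E_\lambda[w]=E_{\lambda_c}[w]-(\lambda_c-\lambda)w$, we get
\begin{equation}\label{Strict}
\av{(v+\xi)E_\lambda[w]}<\av{(v+\xi)E_{\lambda_c}[w]}.
\end{equation}

In all three cases $g=cv+\xi$; in Case 3 this is what dictated the choice of $c$. Lemma~\ref{LemExp}, together with \eqref{Strict} in Case 3, gives $\av{(v+\xi)E_\lambda[w]}\leq-0.02s^2\|v\|^2$. Moreover
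$$\av{(c-1)vE_\lambda[w]}\leq\tfrac1{20}\|E_\lambda[w]\|^2+5\cdot10^{-8}\|v\|^2.$$
As $0.02s^2>2\cdot10^{-7}$, the proposition follows. The inequality is strict because $v\neq0$ in Cases 1 and 2, and by \eqref{Strict} in Case 3.
\end{proof}

\subsection{Averaging over Lines}
Fix $0<\lambda<\lambda_c$ and let $c$ be as in Proposition~\ref{PropLine}. Regard $g(z,w)=c(z)(w-w_*(z))$ as a function of two variables. For $|w|\leq0.01$, \eqref{Slope} gives
\begin{equation}\label{gb}
|g|\leq0.0201,\qquad|\partial_wg-1|\leq10^{-4},\qquad|\partial_zg|\leq0.016.
\end{equation}

Let $\phi$ solve \eqref{MA2} in dimension $n$, and let $\mu=\MA(\phi)$. The restriction of $w=\phi_1$ to a line parallel to $e_1$ is a profile. In this way
$$b=1+\phi_{11},\qquad U=\lambda w+V'(x_1),\qquad E=b_1/b+U,\qquad g=g(x_1+w/3,w)$$
become functions on the torus. By Lemma~\ref{LemGrad}, $|w|\leq0.01$ and $|U|\leq0.0101$.

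\begin{proposition}\label{PropAv}
$\displaystyle\int\frac{2+b}{3b}\,gE\,d\mu\geq0.15\int E^2d\mu$.
\end{proposition}
\begin{proof}
Let $\Phi_{ij}=\phi_{ij}+\delta_{ij}$, with inverse $\Phi^{ij}$, and sum over repeated indices. The logarithmic $x_1$-derivative of the density of $\mu$ is $-U$, and the cofactor matrix of a Hessian is divergence free. So for every smooth $f$,
\begin{equation}\label{Parts}
\int f_1\,d\mu=\int Uf\,d\mu,\qquad\int\Phi^{ij}f_j\,d\mu=0.
\end{equation}
The matrix $\Pi^{ij}=\Phi^{ij}-\delta^i_1\delta^j_1/b$ is positive semidefinite, and $\Pi^{ij}\Phi_{1j}=0$. Thus the vector field $Y=\Pi^{1j}\partial_j$ satisfies $Yx_1=\Pi^{11}$ and $Yw=-\Pi^{11}$. Applying the first identity in \eqref{Parts} to $f/b$ and the second to $f$ gives
\begin{equation}\label{Key}
\int\frac{fE}b\,d\mu=\int\frac{f_1}b\,d\mu=-\int Yf\,d\mu.
\end{equation}
Define $S,R\geq0$ by
$$S^2=\int b\,\Pi^{11}d\mu,\qquad R^2=\int\frac{\Pi^{ij}b_ib_j}b\,d\mu.$$
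By the Cauchy-Schwarz inequality, $\int|Yb|\,d\mu\leq SR$.

Differentiating \eqref{MA2} twice in $x_1$ gives $\Phi^{ij}b_{ij}-T=-U_1$, where $T=\Phi^{il}\Phi^{jm}\phi_{1ij}\phi_{1lm}$. By \eqref{Parts}, $\int T\,d\mu=\int U^2d\mu$. Splitting $\Phi^{ij}$ into $\Pi^{ij}$ and $\delta_1^i\delta_1^j/b$ shows that
$$T\geq(b_1/b)^2+2\Pi^{ij}b_ib_j/b.$$
Now $E^2=(b_1/b)^2-U^2+2UE$. Using \eqref{Key} with $f=bU$, we obtain
$$\int E^2d\mu\leq-2R^2+2\int\big((\lambda-V'')b\,\Pi^{11}-U\,Yb\big)d\mu.$$
The right side is at most $-2R^2+2.0001S^2+0.0202SR$. Hence
\begin{equation}\label{Res}
\int E^2d\mu+R^2\leq2.001S^2.
\end{equation}

Next, $-Yg=(\partial_wg-\frac23\partial_zg)\Pi^{11}\geq0.98\,\Pi^{11}$ by \eqref{gb}. Apply \eqref{Key} with $f=(2+b)g/3$. By \eqref{Res},
$$\int\frac{2+b}{3b}\,gE\,d\mu\geq\frac{0.98}3S^2-0.0067SR\geq0.31S^2\geq0.15\int E^2d\mu.\qedhere$$
\end{proof}

On each line the density $\sigma$ of $\mu$ satisfies $\sigma_x=-U\sigma$. The next lemma removes this weight.

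\begin{lemma}\label{LemWeight}
Let $w$ be a profile with $|w|\leq0.01$, and let $\sigma>0$ be periodic with $\sigma_x=-U\sigma$. If
\begin{equation}\label{Bad}
\int\sigma\,\frac{2+b}{3b}\,gE\,dx\geq0.15\int\sigma E^2dx,
\end{equation}
then $\av{gE}\geq\frac1{20}\|E\|^2$.
\end{lemma}
\begin{proof}
Put $\kappa=\sigma/b$, so that $\kappa_x=-\kappa E$. Let $p=b-1$, and let $g_x=\partial_zg+(\partial_wg+\partial_zg/3)p$ be the total derivative of $g$. Integrating by parts twice, the left side of \eqref{Bad} equals
$$\int\kappa\Big(\frac{2+b}3g\Big)_xdx=\int\sigma\Big(\frac23Ug+\frac13gE-\frac{2p}{3b}g_x\Big)dx.$$
By \eqref{gb}, $-pg_x\leq0.016|p|-0.99p^2$. So the last bracket is at most $1.8\cdot10^{-4}+0.0067|E|$. By \eqref{Bad}, the root mean square of $E$ with respect to $\sigma\,dx$ is then at most $0.064$. The oscillation of $\log\sigma$ is at most $0.0101\pi<0.032$. Hence the root mean square $\eta$ of $E$ with respect to $dx$ is at most $0.066$.

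The oscillation of $\log\kappa$ is therefore at most $\pi\eta\leq0.21$. Scale $\sigma$ so that $\max\kappa\cdot\min\kappa=1$. Since $b=1$ at some point, we get
$$|\kappa-1|\leq1.7\eta,\qquad\sigma\geq0.87,\qquad dz/dx=(2+b)/3\leq1.1.$$
The left side of \eqref{Bad} is $\int\kappa gE\,dz$. Thus
$$\av{gE}\geq(0.15\cdot0.87-1.7\cdot0.0201\cdot1.1)\,\eta^2\geq0.09\,\eta^2\geq\tfrac1{20}\|E\|^2.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{ThmCrit}}
Put $\beta_c=-4\pi^2\lambda_c$. The bounds on $D_c$ give $39.4785169<-\beta_c<39.4785178$. The case $\beta>0$ is (H3).

If $\lambda\geq\lambda_c$, the one-dimensional equation has a positive and a negative solution. They are different, since $w=0$ is not a solution. Choosing one of the two in each coordinate and adding the potentials gives $2^n$ solutions of \eqref{MA2}.

Let $0<\lambda<\lambda_c$ and let $\phi$ solve \eqref{MA2}. On a line whose profile is $w_*$, both sides of \eqref{Bad} vanish. On every other line \eqref{Bad} fails, by Lemma~\ref{LemWeight} and Proposition~\ref{PropLine}. The lines of the second kind form an open set. If this set were nonempty, integration over $x_2,\dots,x_n$ would contradict Proposition~\ref{PropAv}. So $\phi_1$ has the profile $w_*$ on every line, and the same holds in the other coordinates. This determines $\phi$ up to a constant, which is fixed by \eqref{MA2}. A solution exists by Lemma~\ref{LemMin}. \qed

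\section{General Background Measures}\label{SecGen}
We return to $X=\R^n/\Z^n$.

\begin{lemma}\label{LemGap}
Let $\psi$ be smooth on $X$, with $(\psi_{ij}+\delta_{ij})$ positive definite and with inverse $(\Psi^{ij})$. Then for every smooth $f$,
$$\int_X\Psi^{ij}f_if_j\,dy\geq\frac{4.05}{\sqrt n}\Var_{dy}(f).$$
\end{lemma}
\begin{proof}
Since $\psi_{ii}>-1$, we have $|\psi_i|\leq\frac12$, and so $|\nabla\psi|^2\leq n/4$. Let $t=12/\sqrt n$, $r=1/(3\sqrt n)$ and $K=t+t/r\leq48$. Put
$$\tilde\psi(y)=\inf_{v\in\R^n}\Big(\psi(y+v)+\frac{|v|^2}{2r}\Big),\qquad h=t(\psi-\tilde\psi).$$
Then $0\leq h\leq trn/8=\frac12$, and $|y|^2/2r-\tilde\psi$ is convex. Hence, for every $a\in\R^n$, the Hessian of $Q=h+K|y-a|^2/2$ is at least $t(\psi_{ij}+\delta_{ij})$ in the sense of distributions.

The Brascamp-Lieb inequality \cite{BL} states that for a probability measure $\nu\propto e^{-Q}dy$ on $\R^n$ with $(Q_{ij})>0$ one has $\Var_\nu(f)\leq\int Q^{ij}f_if_j\,d\nu$, where $(Q^{ij})$ is the inverse Hessian. Apply it after mollifying $\tilde\psi$, pass to the limit, and remove the factor $e^{-h}\in[e^{-1/2},1]$. For the Gaussian $\nu_a$ with mean $a$ and covariance $K^{-1}I$ we get
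$$\Var_{\nu_a}(f)\leq\frac{\sqrt e}t\int\Psi^{ij}f_if_j\,d\nu_a.$$
Now average over $a\in[0,1]^n$. The integral on the right becomes the integral over $X$. The left side becomes
$$\sum_m\big(1-e^{-4\pi^2|m|^2/K}\big)|\hat f(m)|^2\geq\big(1-e^{-\pi^2/12}\big)\Var_{dy}(f).$$
Finally, $12e^{-1/2}(1-e^{-\pi^2/12})>4.05$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGen}]
Let $-4/\sqrt n\leq\beta<0$, and let $\phi^0,\phi^1$ solve \eqref{MA}. Put $\mu_t=\rho_t\,dx=(1-t)\MA(\phi^0)+t\MA(\phi^1)$. The equation $\MA(\phi^t)=\mu_t$ has a smooth solution, unique up to a constant \cite{CE}. By the implicit function theorem we can join $\phi^0$ to $\phi^1$ by a smooth path of such solutions.

Let $(\Phi^{ij})$ be the inverse of $(\phi^t_{ij}+\delta_{ij})$, let $L=\Phi^{ij}\partial_i\partial_j$, and let $v=\partial_t\phi^t$. Then $Lv=\dot\rho/\rho_t$, where $\dot\rho=\rho_1-\rho_0$. The operator $-L$ is self-adjoint in $L^2(\mu_t)$, with Dirichlet form $\int\Phi^{ij}f_if_j\,d\mu_t$. The substitution $y=x+\nabla\phi^t$ turns this into the form of Lemma~\ref{LemGap}, where $\psi+|y|^2/2$ is the Legendre transform of $\phi^t+|x|^2/2$. So the spectral gap of $-L$ exceeds $|\beta|$. Unless $\dot\rho=0$, it follows that
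$$\frac d{dt}\int(\log\rho_t-\beta\phi^t)\,\dot\rho\,dx=\int(Lv)^2d\mu_t+\beta\int\Phi^{ij}v_iv_j\,d\mu_t>0.$$
But by \eqref{MA}, the integral on the left has the same value at $t=0$ and $t=1$. So $\dot\rho=0$ and $\phi^0=\phi^1$. Lemma~\ref{LemMin} gives existence and convergence.

Now let $\beta\leq-34/\sqrt n$. Let $T$ be translation by $p=(\frac12,\dots,\frac12)$, and put $\bar\mu=\frac12(\delta_0+\delta_p)$. Under $dy$, the function $Z=(d(y,0)^2-d(y,p)^2)/2$ is a sum of $n$ independent variables, each uniform on $[-\frac18,\frac18]$. Thus $\mathbb EZ^2=n/192$ and $\mathbb EZ^4\leq3(\mathbb EZ^2)^2$, and H\"older's inequality gives $\mathbb E|Z|\geq\sqrt n/24$. It is optimal to send each point to the nearest atom of $\bar\mu$, so
$$W^2(\delta_0)-W^2(\bar\mu)=\tfrac12\mathbb E|Z|\geq\sqrt n/48.$$
Since $34/48>\log2$, we obtain
\begin{equation}\label{Two}
\log2+\beta W^2(\delta_0)<\beta W^2(\bar\mu).
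\end{equation}

Choose probability measures $\nu_j\to\delta_0$ with smooth positive densities. Let $G_j$ be the free energy for the background measure $\frac12(\nu_j+T_*\nu_j)$. Then $\inf G_j\leq G_j(\nu_j)\leq\log2+\beta W^2(\nu_j)$.

Suppose $G_j$ had a $T$-invariant minimizer for infinitely many $j$. These minimizers have bounded relative entropy, and relative entropy is jointly lower semicontinuous. So each of their limit points is $T$-invariant and absolutely continuous with respect to $\bar\mu$, and hence equals $\bar\mu$. Along these $j$ we would get $\liminf_j\inf G_j\geq\beta W^2(\bar\mu)$, contradicting \eqref{Two}.

So for large $j$ no minimizer of $G_j$ is $T$-invariant. For even $k$, the translation $T$ permutes the functions $\Psi_i$, and $\Gamma_\beta^{(N)}$ is therefore $T$-invariant. By (H1), a Dirac limit would be located at a $T$-invariant minimizer, and there is none.
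\end{proof}

\end{document}
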